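\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{pr}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]
\newcommand{\EE}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\pin}{\mathrm{pin}}

\begin{document}

\title{Exact quenched critical curve for a polymer near an interface with Gaussian long-range correlated disorder}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the pinning and copolymer models with loop exponent $1+\alpha$, in a Gaussian environment whose correlations $\rho_n$ are nonnegative and have a finite sum $\Upsilon$. If $\rho_n\geq cn^{-2}$, we prove that at large coupling $\lambda$ the quenched critical curve of the copolymer is exactly $h_c(\lambda)=\lambda\Upsilon/(1+\alpha)$. This is the formula predicted by Monthus, which is known to be false for independent disorder. The decay $n^{-2}$ is the threshold: if $n^2\rho_n\to0$, the formula fails at every coupling. When $\rho_n$ decays like $n^{-a}$ with $1<a<2$, we show that the free energy at distance $\delta$ from the curve is $\exp(-(C+o(1))\delta^{-1/(a-1)})$, with an explicit constant $C$. For the pinning model, we determine the quenched critical curve at low temperature up to an exponentially small error.
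\end{abstract}

\bigskip

A polymer interacting with a disordered interface either stays close to it or wanders away. The two standard descriptions are the pinning model, in which the disorder acts at the contact points, and the copolymer model, in which it acts on all the monomers lying on one side \cite{Gia}. In both, the main task is to find the quenched critical curve when it differs from the annealed one, and to describe the free energy near it. For correlated Gaussian disorder, Poisat \cite{Poi} analysed the annealed pinning model by means of a transfer operator, under the condition $\sum n|\rho_n|<\infty$. This condition prevents long-range order in the spin chain that averaging produces. Here we turn to the quenched models and allow the condition to fail. We show that long-range order in such a chain then determines the quenched critical curve of the copolymer, and the singularity of its free energy, exactly.

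Section 1 defines the models and reviews earlier work. Section 2 gives our assumptions, a lower bound on the free energy and the main results. Section 3 contains two deterministic estimates, which are used in Section 4 to prove Theorems \ref{exact}, \ref{sing} and \ref{both}. Section 5 proves Theorem \ref{strict} and does not rely on Sections 3 and 4.

\section{Introduction}

\paragraph{The general models.}
Let $\tau=(\tau_i)_{i\geq0}$ be a recurrent renewal process with $\tau_0=0$ and law $P$, and put $K(n)=P(\tau_1=n)$. We assume that for some $\alpha>0$,
\begin{equation}\label{K}
0<\inf_{n\geq1}n^{1+\alpha}K(n)\leq\sup_{n\geq1}n^{1+\alpha}K(n)<\infty .
\end{equation}
Under $P$, each excursion $\{\tau_{i-1}+1,\dots,\tau_i\}$ is placed above or below the interface by an independent fair coin. Let $A_N$ be the set of monomers in $\{1,\dots,N\}$ that lie below. The disorder $\omega=(\omega_n)_{n\in\mathbb Z}$ is stationary, ergodic and integrable, with law $\PP$. For $\lambda,\beta>0$ and $h\in\mathbb R$, the copolymer and pinning partition functions are
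\begin{align*}
Z_N&=E\Big[\exp\Big(2\lambda\sum_{n\in A_N}(\omega_n-h)\Big)\one_{\{N\in\tau\}}\Big],\\
Z^{\pin}_N&=E\Big[\exp\Big(\sum_{n\in\tau\cap[1,N]}(\beta\omega_n+h)\Big)\one_{\{N\in\tau\}}\Big].
\end{align*}
The copolymer is usually written with $-\omega$ in place of $\omega$, which makes no difference for centered Gaussian disorder.

By superadditivity, $N^{-1}\log Z_N$ and $N^{-1}\log Z_N^{\pin}$ converge almost surely and in $L^1(\PP)$ to nonrandom limits $F(\lambda,h)\geq0$ and $F^{\pin}(\beta,h)\geq0$; see \cite[Chapter 4]{Gia}. These free energies are convex, hence continuous, in $h$. The first is nonincreasing in $h$ and the second is nondecreasing. The quenched critical curves are
\[
h_c(\lambda)=\inf\{h:F(\lambda,h)=0\},\qquad h_c^{\pin}(\beta)=\sup\{h:F^{\pin}(\beta,h)=0\}.
\]

\paragraph{I.i.d.\ case.}
Suppose that the $\omega_n$ are independent standard Gaussian variables. Then $\lambda/(1+\alpha)\leq h_c(\lambda)\leq\lambda$. The upper bound is the annealed one. The lower bound is due to Bodineau and Giacomin \cite{BG}, and comes from letting the polymer visit only rare favourable stretches.

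A renormalization argument of Monthus \cite{Mon}, made for $\alpha=1/2$, predicted that the lower bound is the true curve. Toninelli \cite{Ton} used fractional moments to confirm this for renewals with $\sum_nK(n)^{1/(1+\alpha)}\leq1$. That condition excludes all recurrent renewals, and also all laws satisfying (\ref{K}). His method also gives the leading order of both critical curves at strong disorder. For recurrent renewals the prediction is false: after partial results in \cite{BGLT}, Bolthausen, den Hollander and Opoku \cite{BHO} proved that both bounds are strict for all $\lambda>0$ and $\alpha>0$.

Near the curve, the free energy is at most quadratic \cite{GT}. An essential singularity was predicted in \cite{Mon,DR}. It was proved for the simplified recursion of \cite{DR} in \cite{CDDHLS}. A transition of infinite order was established in \cite{BGL} for the copolymer with $\alpha=0$, where the quenched and annealed curves coincide.

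\paragraph{Correlated case.}
For Gaussian disorder with $\sum n|\rho_n|<\infty$, Poisat \cite{Poi} expressed the annealed pinning curve through a Gurevich pressure and showed that the annealed exponent is the homogeneous one. Berger \cite{Ber1} obtained the latter result by another method. He also extended the quadratic bound to summable correlations, and showed that the transition disappears for correlations decaying like $n^{-a}$ with $a<1$. For some bounded environments with very long favourable stretches, the quenched critical point is simply the value at which the best sites stop being attractive, and the free energy near it was studied in \cite{BL,Ber2}. The localized phase with correlated Gaussian disorder is studied in \cite{GLZ}.

The copolymer with correlated Gaussian disorder was studied by Berger and Poisat \cite{BP}, with emphasis on weak coupling. For nonnegative correlations with sum $\Upsilon$, they found that the annealed curve is $\lambda\Upsilon$ and that
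\begin{equation}\label{BP}
\frac{\lambda\Upsilon}{1+\alpha}\leq h_c(\lambda)\leq\lambda\Upsilon .
\end{equation}
The papers \cite{BP} and \cite{Ton} are the closest to ours. We do not know of an earlier exact determination of $h_c(\lambda)$ for a recurrent renewal with $\alpha>0$ in a Gaussian environment.

\section{Model and results}

\paragraph{Assumptions and preliminaries.}
From now on $\omega$ is a centered stationary Gaussian sequence, and $\rho_n=\EE[\omega_0\omega_n]$ satisfies
\[
\rho_0=1,\qquad \rho_n\geq0,\qquad \Upsilon:=\sum_{n\in\mathbb Z}\rho_n<\infty .
\]
An example is $\rho_n=(1+|n|)^{-a}$ with $a>1$. Since $\rho_n\to0$, the sequence is mixing. Unless we say otherwise, $c$ and $C$ are positive constants that depend only on $K$ and $\rho$. We set
\[
\gamma=\frac1{1+\alpha},\quad h_M=\gamma\lambda\Upsilon,\quad u=2\lambda(h_M-h),\quad b=2\gamma^2\lambda^2,\quad \mu=2\gamma\lambda\Upsilon .
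\]

For finitely supported $f$ and $g$, write $\omega(f)=\sum_if_i\omega_i$ and $\langle f,g\rangle=\sum_{i,j}\rho_{i-j}f_ig_j$. For a finite set $A\subset\mathbb Z$, put $\omega(A)=\omega(\one_A)$ and
\[
X(A)=2\lambda\big(\omega(A)-h|A|\big),\qquad \cE(A)=\sum_{i\in A,\ j\in\mathbb Z\setminus A}\rho_{i-j}.
\]
We have $\langle\one_A,\one_A\rangle=\Upsilon|A|-\cE(A)$, and therefore
\begin{equation}\label{ising}
\EE\, e^{\gamma X(A)}=\exp\big(\gamma u|A|-b\,\cE(A)\big).
\end{equation}
The right side is the Boltzmann weight of a ferromagnetic Ising chain with couplings $\rho_n$. Its external field vanishes exactly when $h=h_M$. The energy of an interval is
\[
\Delta_n:=\cE(\{1,\dots,n\})=2\sum_{k\geq1}\min(k,n)\rho_k=o(n).
\]

The \emph{domains} of $A\subset\{1,\dots,N\}$ are the maximal intervals of $A$ and of $\{1,\dots,N\}\setminus A$. If their lengths are $D_1,\dots,D_k$, then
\[
p(A):=P(A_N=A,\ N\in\tau)=\prod_{i=1}^k\widetilde K(D_i),\qquad \widetilde K=\sum_{j\geq1}2^{-j}K^{*j}.
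\]
Since $K^{*j}(n)\leq j\max_{m\geq n/j}K(m)\leq Cj^{2+\alpha}n^{-1-\alpha}$, the function $\widetilde K$ also satisfies (\ref{K}). With this notation, $Z_N=\sum_Ap(A)e^{X(A)}$.

We need a quantitative form of the rare stretch bound of \cite{BG,BP}.

\begin{lem}\label{rare}
Suppose that $\log Z_\ell\geq x$ on an event of probability $q>0$ that depends only on $\omega_1,\dots,\omega_\ell$. Then
\[
F(\lambda,h)\geq\frac q\ell\Big(x-(1+\alpha)\log\frac\ell q-C\Big).
\]
\end{lem}

\begin{proof}
Cut $\{1,\dots,n\ell\}$ into $n$ blocks of length $\ell$. Call a block good if the translated event occurs in it. By the ergodic theorem, the number $g$ of good blocks satisfies $g/n\to q$ almost surely.

Force renewals at the ends of the good blocks, and cover each maximal run of other blocks by a single excursion above the interface. There are at most $g+1$ such runs, and a run of length $D$ has weight at least $cD^{-1-\alpha}$. By concavity, the sum of the $\log D$ is at most $(g+1)\log(3n\ell/(g+1))$. Divide by $n\ell$ and let $n\to\infty$.
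\end{proof}

\begin{pr}\label{lower}
For each $\lambda>0$ there is $C_\lambda$ such that, for all $h$ and all $\ell\geq2$,
\[
\gamma u\ell-b\Delta_\ell\geq C_\lambda\log\ell\quad\Longrightarrow\quad F(\lambda,h)\geq C_\lambda^{-1}\ell^{-3/2}e^{-b\Upsilon\ell}.
\]
In particular $h_c(\lambda)\geq h_M$.
\end{pr}

\begin{proof}
Let $I=\{1,\dots,\ell\}$, and let $V=\Upsilon\ell-\Delta_\ell$ be the variance of $\omega(I)$. The event $\{\omega(I)\geq2\gamma\lambda V\}$ has probability $q\geq c_\lambda\ell^{-1/2}e^{-bV}$. Since $Z_\ell\geq\frac12K(\ell)e^{X(I)}$, on this event we have $\log Z_\ell\geq x$, where
\[
\gamma x=2bV-(b\Upsilon-\gamma u)\ell-C\log\ell .
\]
Hence $\gamma x-\log(\ell/q)\geq\gamma u\ell-b\Delta_\ell-C'_\lambda\log\ell$, and Lemma \ref{rare} gives the first claim. If $u>0$, the hypothesis holds for large $\ell$ because $\Delta_\ell=o(\ell)$.
\end{proof}

\paragraph{Main results.}
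The first theorem says that the lower bound in (\ref{BP}) is attained when the correlations decay no faster than $n^{-2}$.

\begin{theo}\label{exact}
Assume that $\inf_{n\geq1}n^2\rho_n>0$. There is $\lambda_0<\infty$ such that
\[
h_c(\lambda)=\frac{\lambda\Upsilon}{1+\alpha}\qquad\text{for all }\lambda\geq\lambda_0 .
\]
\end{theo}

In the same range we can describe the transition.

\begin{theo}\label{sing}
Assume that $\rho_n>0$ for all $n$, and that $\rho_n\sim\rho_\infty n^{-a}$ with $\rho_\infty>0$ and $1<a\leq2$. Fix $\lambda\geq\lambda_0$.
\begin{enumerate}
\item If $a<2$, then as $\delta\searrow0$,
\[
\log F\big(\lambda,h_c(\lambda)-\delta\big)\sim-\frac{2\lambda^2\Upsilon}{(1+\alpha)^2}\left(\frac{2\lambda\rho_\infty}{(1+\alpha)(a-1)(2-a)\,\delta}\right)^{1/(a-1)} .
\]
\item If $a=2$, then for small $\delta>0$ the quantity $-\log F(\lambda,h_c(\lambda)-\delta)$ lies between two positive multiples of $\delta^{-1}\log(1/\delta)$.
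\end{enumerate}
\end{theo}

The next result covers both models and makes no assumption on the rate of decay.

\begin{theo}\label{both}
Assume that $\rho_1>0$. There is $c>0$ such that, for all large $\lambda$ and $\beta$,
\begin{gather*}
0\leq h_c(\lambda)-\frac{\lambda\Upsilon}{1+\alpha}\leq e^{-c\lambda^2},\\
-e^{-c\beta^2}\leq h_c^{\pin}(\beta)+\frac{\beta^2\Upsilon}{2(1+\alpha)}+\log K(1)\leq0 .
\end{gather*}
\end{theo}

Finally, neither slow decay nor large coupling can be dropped from Theorem \ref{exact}.

\begin{theo}\label{strict}
We have $h_c(\lambda)>\lambda\Upsilon/(1+\alpha)$ in each of the following cases.
\begin{enumerate}
\item $\Delta_n=o(\log n)$ and $\lambda>0$ is arbitrary. This includes the cases $n^2\rho_n\to0$ and $\sum n\rho_n<\infty$.
\item $\alpha<1$ and $\lambda>0$ is small enough.
\end{enumerate}
\end{theo}

\begin{rmk}
Take $\rho_n=(1+|n|)^{-a}$ with $a>1$. By Theorems \ref{exact} and \ref{strict}, the formula of Monthus holds for some $\lambda$ if and only if $a\leq2$. This is also the range in which the Ising chain with couplings $\rho_n$ orders at low temperature \cite{Dys,FS}. If $a\leq2$ and $\alpha<1$, the curve $h_c$ coincides with a line for large $\lambda$ and lies strictly above that line for small $\lambda$. It is therefore not real analytic on $(0,\infty)$.
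\end{rmk}

\begin{rmk}
The copolymer built on the simple random walk reduces to our setting, with $\alpha=1/2$, when the monomers are grouped in pairs. Theorem \ref{exact} then gives $h_c(\lambda)=\frac23\lambda\Upsilon$ for large $\lambda$.
\end{rmk}

\begin{rmk}
We do not identify the smallest admissible $\lambda_0$. For the pinning model we do not claim an exact formula.
\end{rmk}

\paragraph{Outline of the proofs of Theorems \ref{exact}, \ref{sing} and \ref{both}.}
The fractional moment method \cite{Ton,DGLT} bounds $Z_N^\gamma$ by $\sum_AW(A)^\gamma$, where $W(A)$ is the weight of $A$. In view of (\ref{ising}), the line $h=h_M$ can only be reached with $\gamma=1/(1+\alpha)$. For this exponent a domain of length $D$ has weight of order $1/D$, which is not summable, and the bound is useless.

We use instead the inequality $Z_N^\gamma\leq\sum_AW(A)W(A')^{\gamma-1}$. Here $A'$ is obtained from $A$ by erasing the groups of domain walls that are too far from the others to be worth visiting. This cuts off the harmonic series. Joining two groups of sizes $V_1$ and $V_2$ then contributes a factor of order $\min(V_1,V_2)$, and the sum over all configurations obeys a quadratic recursion. The recursion stays bounded when a first moment is small, and the Ising energy makes it small. This first moment condition is analogous to the criterion of Collet, Eckmann, Glaser and Martin \cite{CEGM} for the recursion studied in \cite{DR}.

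\paragraph{Outline of the proof of Theorem \ref{strict}.}
We tilt the disorder along a random family of stretches and show that the family can be recovered from the disorder, up to a bounded entropy per stretch. The remaining entropy is a net gain, which the Ising energy is too weak to cancel. The use of an entropy gain to improve the rare stretch bound is in the spirit of \cite{BHO}.

\section{Sums over domain walls}

\subsection{Definitions}

The \emph{walls} of a finite set $A\subset\mathbb Z$ are the elements of
\[
\partial A=\{x\in\mathbb Z:\text{ exactly one of $x$ and $x+1$ belongs to }A\}.
\]
Their number is even, and they determine $A$. A \emph{pairing} is a partition of $\partial A$ into pairs. Given a pairing, the \emph{mass} $m(x)$ of a wall $x$ is its distance to its partner. Deleting a pair from $\partial A$ changes $A$ on an interval of $m(x)$ sites.

Let $\cA_N$ be the family of subsets of $\{2,\dots,N-1\}$. For $A\in\cA_N$, the distances between consecutive points of $\partial A\cup\{0,N\}$ are the lengths of the domains of $A$.

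Put $J(1)=3$ and $J(n)=n^{-2}$ for $n\geq2$, and let $\cE_J(A)=\sum_{i\in A,\,j\notin A}J(|i-j|)$.

\subsection{Two estimates}

The first estimate is a simple version of the contour bounds of \cite{FS,CFMP}.

\begin{lem}\label{pairing}
Every finite set $A$ has a pairing such that
\[
\cE_J(A)\geq\sum_{x\in\partial A}\big(1+\log m(x)\big).
\]
\end{lem}

\begin{proof}
Choose two consecutive walls at minimal distance $r$, and pair them. Let $I$ be the interval between them and $\hat A=A\triangle I$. The other walls of $A$ are exactly the walls of $\hat A$.

On each side of $I$, the nearest $r$ sites have the type opposite to that of $I$. On one side, the pairs with one site in $I$ and one among these $r$ sites contribute at least $\sum_{d\leq r}dJ(d)\geq2+\log r$ to $\cE_J(A)-\cE_J(\hat A)$. The pairs that reach farther contribute at least $-r\sum_{d>r}d^{-2}\geq-1$. Adding the two sides gives
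\[
\cE_J(A)-\cE_J(\hat A)\geq2(1+\log r).
\]
We conclude by induction on the number of walls.
\end{proof}

The second estimate is the main step of the paper.

\begin{pr}\label{sum}
There is $c_0>0$, depending only on $K$, with the following property. Let $N\geq3$, $\kappa\geq1$ and $0<z\leq c_0/\kappa$, and fix a pairing for each $A\in\cA_N$. Then there is a map $A\mapsto A'$ from $\cA_N$ to itself such that
\begin{equation}\label{sumeq}
\sum_{A\in\cA_N}p(A)\,p(A')^{\gamma-1}\,e^{\kappa|A\triangle A'|}\prod_{x\in\partial A}\frac{z}{m(x)^3}\ \leq\ z^{-2}N^6 .
\end{equation}
\end{pr}

\begin{proof}
\textit{Step 1: A tree.}
Fix $A$. The points of $\partial A\cup\{0,N\}$ are separated by $k=|\partial A|+1$ gaps, and $D_g$ denotes the length of the gap $g$. Give the points $0$ and $N$ the mass $N$. Order the gaps by length, breaking ties by position.

We define \emph{clusters} recursively. The set of all the points is a cluster. A cluster with at least two points is split at its largest gap into two clusters, its children. This produces a binary tree whose leaves are the points and whose internal nodes correspond to the gaps.

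Let $V(U)$ be the total mass of a cluster $U$. If $U$ is not the root, its \emph{parent gap} is the gap at which its parent is split, and $D(U)$ is the length of that gap. The parent gap is larger than every gap inside $U$. If $U$ contains neither $0$ nor $N$, then the parent gap is the smaller of the two gaps adjacent to $U$, because the other one was cut earlier.

\smallskip
\textit{Step 2: Definition of $A'$.}
Put $\kappa'=\kappa\max(1,2/\alpha)$. Call a non-root cluster $U$ \emph{loose} if $\log D(U)>\kappa'V(U)$. In that case $V(U)<D(U)\leq N$, so $U$ contains neither $0$ nor $N$. Moreover $U$ contains the partner of each of its walls, since all points outside $U$ are at distance at least $D(U)>V(U)$ from $U$.

The maximal loose clusters are disjoint. Let $A'\in\cA_N$ be the set obtained by deleting all their walls. Let $\mathcal P$ be the set of their parent gaps. Each gap is the parent gap of only two clusters, so
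\begin{equation}\label{vol}
\kappa|A\triangle A'|\leq\frac\kappa2\sum_{U\text{ maximal loose}}V(U)\leq\frac\alpha2\sum_{g\in\mathcal P}\log D_g .
\end{equation}

\smallskip
\textit{Step 3: Bound on one term.}
Each gap $g'$ of $A'$ is made of a run of consecutive gaps of $A$. If the run has $j$ gaps, then $D_{g'}$ is at most $2^j$ times the length of the largest one. Let $\mathcal R$ be the set of gaps of $A$ that are not the largest in their run. Then
\[
\prod_{g'}D_{g'}\Big/\prod_gD_g\leq2^k\prod_{g\in\mathcal R}D_g^{-1}.
\]
Since $(1+\alpha)(1-\gamma)=\alpha$ and $\widetilde K$ satisfies (\ref{K}), there is $C_1\geq1$ such that
\begin{equation}\label{pp}
p(A)\,p(A')^{\gamma-1}\leq C_1^k\prod_gD_g^{-1}\prod_{g\in\mathcal R}D_g^{-\alpha}.
\end{equation}

Let $U$ be a maximal loose cluster. Its inner gaps and its two adjacent gaps belong to a single run. By Step 1, its inner gaps and its parent gap are smaller than the other adjacent gap, so they lie in $\mathcal R$. In particular $\mathcal P\subset\mathcal R$. A loose cluster that is not maximal has its parent gap inside a maximal one. Hence the parent gap of \emph{every} loose cluster lies in $\mathcal R$.

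Let $v_g$ be the smaller of the masses of the two clusters created by cutting $g$. We have just shown that $g\in\mathcal R$ whenever $\log D_g>\kappa'v_g$. Combining this with (\ref{vol}) and (\ref{pp}), we get
\[
p(A)\,p(A')^{\gamma-1}e^{\kappa|A\triangle A'|}\leq C_1^k\prod_g\varphi(D_g,v_g),
\]
where
\[
\varphi(D,v)=\begin{cases}D^{-1}&\text{if }\log D\leq\kappa'v,\\ D^{-1-\alpha/2}&\text{otherwise.}\end{cases}
\]
There is $C_2\geq1$, depending only on $\alpha$, such that
\begin{equation}\label{phi}
\sum_{D\geq1}\varphi(D,v)\leq C_2\kappa v\qquad\text{for all }v\geq1 .
\end{equation}

\smallskip
\textit{Step 4: Summation.}
Consider all finite plane binary trees that carry a positive integer $m$ at each leaf and a positive integer $D$ at each internal node. The mass of a tree is the sum of its leaf labels. Its weight is a product with one factor $C_1zm^{-3}$ for each leaf and one factor $\varphi(D,\min(V_1,V_2))$ for each internal node, where $V_1$ and $V_2$ are the masses of the two subtrees of the node.

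Each $A$ gives such a tree, and the tree determines $A$. By Step 3, the term of $A$ in (\ref{sumeq}) is at most $z^{-2}N^6$ times the weight of its tree; this factor compensates for the leaves $0$ and $N$. It remains to show that the total weight of all the trees is at most $1$.

Let $S_j$ be the sum of mass times weight over the trees of height at most $j$. Then $S_0=C_1z\sum_mm^{-2}\leq2C_1z$. We decompose a tree at its root and use (\ref{phi}) together with
\[
\min(V_1,V_2)(V_1+V_2)\leq2V_1V_2 .
\]
This gives
\[
S_{j+1}\leq S_0+2C_2\kappa S_j^2 .
\]
Take $c_0=1/(16C_1C_2)$. Then $8C_2\kappa S_0\leq1$, and by induction $S_j\leq2S_0\leq1$ for every $j$. Since all masses are at least $1$, the proof is complete.
\end{proof}

\section{Proofs of Theorems \ref{exact}, \ref{sing} and \ref{both}}

\paragraph{A bound on the fractional moment.}
Throughout this section $\lambda\geq1$, $0\leq h\leq\lambda\Upsilon$ and $\kappa=10\lambda^2\Upsilon$. For $y\geq1$, define
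\[
W(A)=p(A)\,y^{|\partial A|}e^{X(A)},\qquad \cZ_N=\sum_{A\in\cA_N}W(A).
\]
Adding one site above the interface at each end changes $p(A)$ by a bounded factor. So, up to a shift of $\omega$, we have $Z_{N-2}\leq C\cZ_N$, and
\begin{equation}\label{FZ}
F(\lambda,h)\leq\limsup_{N\to\infty}\frac1N\EE\log\cZ_N .
\end{equation}
For any map $A\mapsto A'$ of $\cA_N$ we have $\cZ_N\geq W(A')$. As $\gamma<1$, it follows that
\begin{equation}\label{key}
\cZ_N^\gamma=\sum_AW(A)\,\cZ_N^{\gamma-1}\leq\sum_AW(A)\,W(A')^{\gamma-1}.
\end{equation}

\begin{lem}\label{gauss}
Let $A,A'$ be finite sets, $B\subset A$ and $0\leq t\leq\lambda$. Then
\begin{multline*}
\log\EE\exp\big(X(A)+(\gamma-1)X(A')-t\omega(B)\big)\\
\leq\gamma u|A|-(b-2\gamma\lambda t)\,\cE(A)-\Big(t\mu-\frac{t^2\Upsilon}2\Big)|B|+\kappa|A\triangle A'| .
\end{multline*}
\end{lem}

\begin{proof}
Let $g=(1-\gamma)(\one_A-\one_{A'})$. The exponent equals
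\[
\gamma X(A)+2\lambda\omega(g)-2\lambda h\sum_ig_i-t\omega(B).
\]
By (\ref{ising}), the left side is therefore
\begin{multline*}
\gamma u|A|-b\,\cE(A)-2\gamma\lambda t\langle\one_A,\one_B\rangle+\frac{t^2}2\langle\one_B,\one_B\rangle\\
+4\gamma\lambda^2\langle\one_A,g\rangle+2\lambda^2\langle g,g\rangle-2\lambda t\langle\one_B,g\rangle-2\lambda h\sum_ig_i .
\end{multline*}
We have $|g|\leq\one_{A\triangle A'}$, so the second line is at most $10\lambda^2\Upsilon|A\triangle A'|$. In the first line we use $\langle\one_B,\one_B\rangle\leq\Upsilon|B|$ and, since $B\subset A$, $\langle\one_A,\one_B\rangle\geq\Upsilon|B|-\cE(A)$.
\end{proof}

Taking $t=0$, we deduce from (\ref{key}) that
\begin{equation}\label{moment}
\EE\,\cZ_N^\gamma\leq\sum_{A\in\cA_N}p(A)\,p(A')^{\gamma-1}e^{\kappa|A\triangle A'|}\,y^{|\partial A|}e^{\gamma u|A|-b\cE(A)} .
\end{equation}

\begin{proof}[Proof of Theorem \ref{exact}]
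Let $\rho_*=\inf_{n\geq1}\rho_n/J(n)>0$, and put $q=b\rho_*/4$ and $z=e^{1-q}$. Both $q$ and $\kappa$ are proportional to $\lambda^2$. So there is $\lambda_0\geq1$ such that $q\geq3$ and $z\leq c_0/\kappa$ for all $\lambda\geq\lambda_0$.

With the pairings of Lemma \ref{pairing} we have $e^{|\partial A|-q\cE_J(A)}\leq\prod_xz\,m(x)^{-3}$. Proposition \ref{sum} then provides a map $A\mapsto A'$ such that
\begin{equation}\label{main}
\sum_{A\in\cA_N}p(A)\,p(A')^{\gamma-1}\exp\big(\kappa|A\triangle A'|+|\partial A|-q\,\cE_J(A)\big)\leq z^{-2}N^6 .
\end{equation}

Take $h=h_M$ and $y=1$. Since $u=0$ and $b\,\cE\geq q\,\cE_J$, the bounds (\ref{moment}) and (\ref{main}) give $\EE\,\cZ_N^\gamma\leq z^{-2}N^6$. By Jensen's inequality and (\ref{FZ}), $F(\lambda,h_M)=0$. Thus $h_c(\lambda)\leq h_M$, and Proposition \ref{lower} gives the reverse inequality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sing}]
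Here $\lambda\geq\lambda_0$ is fixed, $y=1$, $h=h_M-\delta$ and $u=2\lambda\delta$. Constants may depend on $\lambda$. If $a<2$, then
\[
\Delta_n\sim c_an^{2-a},\qquad c_a=\frac{2\rho_\infty}{(a-1)(2-a)} .
\]
In this case we put $\ell_\delta=(\gamma\lambda c_a/\delta)^{1/(a-1)}$, so that $\gamma u=bc_a\ell_\delta^{1-a}$. The claim is then that $\log F\sim-b\Upsilon\ell_\delta$. If $a=2$, then $\Delta_n\sim2\rho_\infty\log n$.

\smallskip
\textit{Step 1: Lower bound.}
If $a<2$, fix $\varepsilon>0$ and take $\ell=\lceil(1+\varepsilon)\ell_\delta\rceil$. For small $\delta$, the quantity $\gamma u\ell-b\Delta_\ell$ is at least a positive multiple of $\ell^{2-a}$. Proposition \ref{lower} then gives $\log F\geq-(1+\varepsilon+o(1))b\Upsilon\ell_\delta$. If $a=2$, we apply the same proposition with $\ell=\lceil C\delta^{-1}\log(1/\delta)\rceil$ and $C$ large.

\smallskip
\textit{Step 2: Choice of scales for the upper bound.}
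For $n\geq1$ put
\[
\hat\rho_n=\min_{1\leq k\leq n}\Big(\rho_k-\frac{\rho_*}2J(k)\Big).
\]
This sequence is nonincreasing and satisfies $\frac{\rho_*}2J(n)\leq\hat\rho_n\leq\rho_n$. If $a<2$, then $\hat\rho_n\sim\rho_n$. Define $\hat\cE$ and $\hat\Delta_n$ from $\hat\rho$ as $\cE$ and $\Delta_n$ are defined from $\rho$. Then
\begin{equation}\label{split}
\cE\geq\hat\cE+\frac{\rho_*}2\cE_J .
\end{equation}

Fix $\varepsilon\in(0,1)$. We choose $\eta\in(0,1/2]$, an integer $R$ and a length $\ell=\ell(\delta)$ such that, for small $\delta$,
\begin{equation}\label{scales}
(1-\eta)\,b\Big(\frac{\hat\Delta_\ell}\ell-\frac{\hat\Delta_{R\ell}}{R\ell}\Big)\geq\gamma u .
\end{equation}
If $a<2$, take $\ell=\lfloor(1-\varepsilon)\ell_\delta\rfloor$, with $\eta$ and $R$ such that
\[
(1-\eta)(1-\varepsilon)^{1-a}(1-R^{1-a})>1 .
\]
If $a=2$, then $\hat\Delta_n$ is of order $\log n$. We take $\eta=1/2$, $R$ large, and $\ell=\lfloor c\delta^{-1}\log(1/\delta)\rfloor$ with $c$ small. In both cases we write $L=R\ell$.

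\smallskip
\textit{Step 3: The energy compensates the field outside heavy windows.}
Fix $A\in\cA_N$, and partition $\mathbb Z$ into consecutive windows $I$ of length $L$. The difference $\sum_I\hat\cE(A\cap I)-\hat\cE(A)$ is the sum of $\hat\rho_{|i-j|}$ over the ordered pairs $i,j\in A$ that lie in different windows. Its average over the $L$ possible partitions is at most $|A|\hat\Delta_L/L$. Choose a partition for which it is at most this value.

Since $\hat\rho$ is nonincreasing, intervals minimize $\hat\cE$ among the sets of a given cardinality. Also, $\hat\Delta_v/v$ is nonincreasing in $v$. Call a window $I$ \emph{heavy} if $|A\cap I|\geq\ell$. Every other window satisfies $\hat\cE(A\cap I)\geq|A\cap I|\hat\Delta_\ell/\ell$. If there are $H$ heavy windows, we obtain
\[
\hat\cE(A)\geq(|A|-HL)\frac{\hat\Delta_\ell}\ell-|A|\frac{\hat\Delta_L}L .
\]
By (\ref{split}) and (\ref{scales}), it follows that
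\begin{equation}\label{field}
\gamma u|A|-(1-\eta)\,b\,\cE(A)\leq bR\hat\Delta_\ell H-q\,\cE_J(A).
\end{equation}

\smallskip
\textit{Step 4: Penalizing the heavy windows.}
Put $n_\ell=\ell^{(3-a)/2}$. Then $\hat\Delta_\ell=o(n_\ell)$ and $n_\ell\log\ell=o(\ell)$. At most $|\partial A|/n_\ell$ heavy windows contain more than $n_\ell$ walls. For small $\delta$, these windows contribute at most $|\partial A|$ to the term $bR\hat\Delta_\ell H$.

In each of the remaining heavy windows $I$, select the first $\ell$ points of $A\cap I$. Call a set \emph{admissible} if it has $\ell$ points, has diameter less than $L$, and is a union of at most $n_\ell+1$ intervals. The selected sets are admissible and disjoint. Let $B=B(A)\subset A$ be their union. Then (\ref{field}) gives
\begin{equation}\label{field2}
\gamma u|A|-(1-\eta)\,b\,\cE(A)\leq|\partial A|+bR\frac{\hat\Delta_\ell}\ell|B|-q\,\cE_J(A).
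\end{equation}

Fix $t>0$, independent of $\delta$, such that $t\leq\lambda$, $t\Upsilon\leq\varepsilon\mu$ and $2\gamma\lambda t\leq\eta b$. Define
\[
\Xi=t\sum_{S\subset\{1,\dots,N\}\text{ admissible}}\big(\omega(S)-(1-\varepsilon)\mu\ell\big)_+ .
\]
For every $A$ we have $t\omega(B)-t(1-\varepsilon)\mu|B|\leq\Xi$. We now use (\ref{key}) with the map of (\ref{main}), and get
\[
e^{-\Xi}\cZ_N^\gamma\leq\sum_AW(A)\,W(A')^{\gamma-1}\exp\big(t(1-\varepsilon)\mu|B|-t\omega(B)\big).
\]
By Lemma \ref{gauss}, the expectation of the term indexed by $A$ is at most
\[
p(A)\,p(A')^{\gamma-1}\exp\Big(\gamma u|A|-(1-\eta)\,b\,\cE(A)-\frac{t\varepsilon\mu}2|B|+\kappa|A\triangle A'|\Big).
\]
For small $\delta$ we have $bR\hat\Delta_\ell/\ell\leq t\varepsilon\mu/2$. Hence (\ref{field2}) and (\ref{main}) give $\EE[e^{-\Xi}\cZ_N^\gamma]\leq z^{-2}N^6$. By Jensen's inequality,
\begin{equation}\label{Xi}
\gamma\,\EE\log\cZ_N\leq\EE\,\Xi+\log(z^{-2}N^6).
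\end{equation}

\smallskip
\textit{Step 5: Conclusion.}
There are at most $N\exp(O(n_\ell\log L))=Ne^{o(\ell)}$ admissible sets, where the $o(\ell)$ does not depend on $N$. For each of them, $\omega(S)$ is a centered Gaussian variable of variance at most $\Upsilon\ell$. Since $\mu^2/(2\Upsilon)=b\Upsilon$, we have
\[
\EE\big(\omega(S)-(1-\varepsilon)\mu\ell\big)_+\leq\sqrt{\Upsilon\ell}\ e^{-(1-\varepsilon)^2b\Upsilon\ell}.
\]
Letting $N\to\infty$ in (\ref{Xi}) and using (\ref{FZ}), we obtain
\[
\log F\leq-(1-\varepsilon)^2b\Upsilon\ell+o(\ell).
\]
This proves the upper bound for $a=2$. For $a<2$ we let $\delta\searrow0$ and then $\varepsilon\searrow0$, here and in Step 1.
\end{proof}

\begin{proof}[Proof of Theorem \ref{both}]
\textit{Step 1: A common estimate.}
Take $u=-v$ with $v=e^{-c'\lambda^2}$, and $1\leq y\leq Cv^{-(1+\alpha)/2}$. For large $\lambda$ the corresponding $h$ lies in $[0,\lambda\Upsilon]$. Pair the two walls of each maximal interval of $A$. Then $|A|=\frac12\sum_xm(x)$ and $\cE(A)\geq\rho_1|\partial A|$. Since $e^{-\gamma vm/2}\leq C(vm)^{-3}$, we have
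\[
y^{|\partial A|}e^{\gamma u|A|-b\cE(A)}\leq\prod_{x\in\partial A}\frac z{m(x)^3},\qquad z=Cyv^{-3}e^{-b\rho_1}.
\]
If $c'$ is small enough, then $z\leq c_0/\kappa$ for all large $\lambda$. By (\ref{moment}) and Proposition \ref{sum},
\begin{equation}\label{common}
\limsup_{N\to\infty}\frac1N\EE\log\cZ_N\leq0 .
\end{equation}
With $y=1$, this shows that $h_c(\lambda)\leq h_M+v/(2\lambda)$. Together with Proposition \ref{lower}, it proves the claim for the copolymer.

\smallskip
\textit{Step 2: The pinning model.}
Put $\lambda=\beta/2$ and $h_0=-\gamma\beta^2\Upsilon/2-\log K(1)$. If $N\in A\subset\{1,\dots,N\}$, then
\begin{equation}\label{pinw}
P(\tau\cap[1,N]=A)=K(1)^{|A|}\prod_D\frac{K(D+1)}{K(1)},
\end{equation}
where $D$ runs over the lengths of the maximal intervals of $\{1,\dots,N\}\setminus A$. At the pinning parameter $h_0+s$, the product of $K(1)^{|A|}$ and the Boltzmann factor of $A$ is $e^{X(A)}$, with $X$ taken at $u=s$.

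Let $s>0$. A fully pinned block $I$ has weight $e^{X(I)}$, and skipping $D$ sites has weight at least $cD^{-1-\alpha}$. The proofs of Lemma \ref{rare} and Proposition \ref{lower} therefore apply, with the good blocks fully pinned and $N$ running along their right ends. They give $F^{\pin}(\beta,h_0+s)>0$, so $h_c^{\pin}(\beta)\leq h_0$.

Now let $s=-2v$. Add one empty site at each end and view $A$ as an element of $\cA_{N+2}$. The product over $D$ in (\ref{pinw}) is at most $Cp(A)\prod_nCn^{1+\alpha}$, where $n$ runs over the lengths of the maximal intervals of $A$. We have $Cn^{1+\alpha}e^{-vn}\leq y^2$ with $y=C'v^{-(1+\alpha)/2}$. Hence, up to a shift of $\omega$, we get $Z_N^{\pin}\leq C\cZ_{N+2}$, where $\cZ$ is taken with this $y$ and with $u=-v$. By (\ref{common}), $F^{\pin}(\beta,h_0-2v)=0$.
\end{proof}

\section{Proof of Theorem \ref{strict}}

\begin{proof}
We take $h=h_M$ and show that $F(\lambda,h_M)>0$. The theorem then follows from the continuity of $F$.

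\smallskip
\textit{Step 1: A criterion.}
It is enough to find $\theta>0$ such that $\EE Z_N^\gamma\geq e^{\theta N}$ for infinitely many $N$. Indeed, $\EE Z_N^{2\gamma}\leq e^{C_\lambda N}$. So the event $\{\log Z_N>C_\lambda N/\gamma\}$ contributes at most $1$ to $\EE Z_N^\gamma$, and so does the event $\{Z_N<1\}$. For large $N$ in our sequence, there is then an integer $x\in[0,C_\lambda N/\gamma]$ such that
\[
e^{\gamma x}\,\PP(\log Z_N\geq x)\geq e^{\theta N/2}.
\]
Lemma \ref{rare} with $\ell=N$ gives $F>0$.

\smallskip
\textit{Step 2: A random family of stretches.}
In the rest of the proof, constants do not depend on $\lambda$, $\ell$ or $k$. Group the sites into cells of $r=\lceil\lambda^{-2}\rceil$ consecutive sites, and put $c_1=\gamma^2/2$. Let $\ell$ be a large integer, let $k\geq1$, and set
\[
N=r(k+1)\big(\lfloor e^{c_1\ell/2}\rfloor+2\ell\big).
\]
Let $D_1,n_1,\dots,D_k,n_k$ be independent. Each $n_i$ is uniform on $\{\ell,\dots,2\ell-1\}$. Each $D_i$ takes the integer value $D\in[\ell,e^{c_1\ell/2}]$ with probability $1/(SD)$. The normalizing constant satisfies $S\geq c_1\ell/4$ for large $\ell$.

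Build $A\subset\{1,\dots,N\}$ by leaving $D_1$ cells empty, filling the next $n_1$ cells, leaving $D_2$ cells empty, and so on. Let $\pi$ be the law of $A$, and write $\pi[\,\cdot\,]$ for the expectation under it. Its entropy satisfies
\begin{equation}\label{Hpi}
H(\pi)-\pi\Big[\sum_{i=1}^k(\log D_i+\log n_i)\Big]\geq k(\log\ell-C).
\end{equation}
We also have $\cE(A)\leq k\Delta_{2\ell r}$.

Call \emph{transition cells} the $2k$ empty cells adjacent to $A$. Consider the trajectories whose renewals in $\{1,\dots,N\}$ consist of $N$ and of a nonempty subset of each transition cell. We require the excursions that cover the intervals of $A$ to lie below the interface, and the other excursions that are not contained in a transition cell to lie above it. Summing over the first and last renewal in each transition cell, we find that these trajectories have probability at least
\[
cN^{-1-\alpha}(cG)^{2k}\prod_{i=1}^k(r^2D_in_i)^{-1-\alpha},\qquad G=\sum_{1\leq x\leq x'\leq r}P(x'-x\in\tau)\geq1 .
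\]
Let $f_A$ be the conditional mean of $\one_{A_N}$ given this family of trajectories. It equals $1$ on $A$, lies in $[0,1]$ on the transition cells, and vanishes elsewhere. By Jensen's inequality,
\begin{multline}\label{jensen}
\gamma\log Z_N\geq2k\log(G^\gamma/r)-\sum_{i=1}^k(\log D_i+\log n_i)\\
+2\gamma\lambda\,\omega(f_A)-b\Upsilon\sum_jf_A(j)-Ck-\log N .
\end{multline}

\smallskip
\textit{Step 3: The entropy inequality.}
Let $\PP_A$ be the law obtained by tilting $\PP$ by $e^{2\gamma\lambda\omega(A)}$. It has the same covariance as $\PP$, and under it $\omega_i$ has mean $2\gamma\lambda\sum_{j\in A}\rho_{i-j}$. Its relative entropy is $H(\PP_A|\PP)=b\langle\one_A,\one_A\rangle$. Therefore
\begin{equation}\label{tilt}
\EE_A\big[2\gamma\lambda\,\omega(f_A)\big]-b\Upsilon\sum_jf_A(j)-H(\PP_A|\PP)\geq-b\,\cE(A)-2kb\Upsilon r .
\end{equation}

Draw $A$ from $\pi$, and then $\omega$ from $\PP_A$. Let $\widetilde\PP$ be the resulting law of $\omega$, and let $H(A|\omega)$ be the conditional entropy of $A$ given $\omega$. The two expressions of the mutual information of $A$ and $\omega$ give
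\[
H(\widetilde\PP|\PP)=\pi\big[H(\PP_A|\PP)\big]-H(\pi)+H(A|\omega).
\]
We insert this in the inequality $\log\EE Z_N^\gamma\geq\widetilde\EE[\gamma\log Z_N]-H(\widetilde\PP|\PP)$, and use (\ref{Hpi}), (\ref{jensen}) and (\ref{tilt}). The result is
\begin{multline}\label{entropy}
\log\EE Z_N^\gamma\geq k\big(\log\ell+2\log(G^\gamma/r)-b\Delta_{2\ell r}-2b\Upsilon r-C\big)\\
-\log N-H(A|\omega).
\end{multline}

\smallskip
\textit{Step 4: Recovering $A$ from $\omega$.}
Given $\omega$, let $Q(\cdot|\omega)$ be the probability on the support of $\pi$ for which $Q(B|\omega)$ is proportional to $\exp(\gamma\lambda(\omega(B)-\mu|B|/2))$. The entropy $H(A|\omega)$ is at most the mean of $-\log Q(A|\omega)$. By Jensen's inequality,
\[
H(A|\omega)\leq\pi\Big[\log\sum_B\EE_A\exp\Big(\gamma\lambda\sum_i(\one_B-\one_A)(i)\,(\omega_i-\mu/2)\Big)\Big].
\]
Under $\PP_A$, the mean of $\omega$ differs from $\mu\one_A$ by at most $4\gamma\lambda\cE(A)$ in $\ell^1$ norm. The sum over $i$ thus has mean at most $-\frac\mu2|A\triangle B|+4\gamma\lambda\cE(A)$, and variance at most $\Upsilon|A\triangle B|$. So the expectation is at most
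\[
\exp\Big(-\frac{\gamma^2\lambda^2\Upsilon}2|A\triangle B|+2b\,\cE(A)\Big)\leq\exp\Big(-c_1\frac{|A\triangle B|}r+2kb\Delta_{2\ell r}\Big).
\]

The set $A\triangle B$ determines $B$ and is a union of maximal runs of cells. Each end of such a run is an endpoint of a maximal interval of $A$ or of $B$. The endpoints belonging to $B$ are at least $\ell$ cells apart. Hence every run of fewer than $\ell$ cells begins or ends at one of the $2k$ endpoints belonging to $A$. It follows that
\[
\sum_Be^{-c_1|A\triangle B|/r}\leq\Big(1+\sum_{n\geq\ell}e^{-c_1n}\Big)^{N/r}\Big(1+\sum_{n\geq1}e^{-c_1n}\Big)^{4k}\leq e^{Ck},
\]
where the last step uses the value of $N$. We conclude that $H(A|\omega)\leq k(2b\Delta_{2\ell r}+C)$.

\smallskip
\textit{Step 5: Conclusion.}
For fixed $\lambda$ and $\ell$, the length $N$ is linear in $k$. By (\ref{entropy}) and Step 4, the criterion of Step 1 is met as soon as
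\begin{equation}\label{crit}
\log\ell+2\log(G^\gamma/r)-3b\Delta_{2\ell r}-2b\Upsilon r-C>0 .
\end{equation}

In case 1, $\lambda$ is fixed and $\Delta_{2\ell r}=o(\log\ell)$, so (\ref{crit}) holds for large $\ell$.

In case 2, Wald's identity gives
\[
\sum_{n<m}P(n\in\tau)\geq\frac m{E[\min(\tau_1,m)]}\geq cm^\alpha .
\]
Hence $G\geq cr^{1+\alpha}$, and $G^\gamma/r$ is bounded below. Moreover $br\leq4$ for $\lambda\leq1$. We can therefore choose $\ell$, independently of $\lambda\leq1$, so that the left side of (\ref{crit}) is at least $1-3b\Delta_{2\ell r}$. Since $\Delta_n=o(n)$, we have $b\Delta_{2\ell r}\to0$ as $\lambda\searrow0$. So (\ref{crit}) holds for all small $\lambda$.
\end{proof}

\end{document}
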